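\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\re}{{\rm e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Proof}{\noindent{\bf Proof}: }
\newcommand{\QED}{\par\noindent{\bf QED}\medskip}

\begin{document}

\begin{center}
{\Large\bf The global relation for the elliptic sine-Gordon equation in convex domains}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine to what extent the global relation of the unified transform characterizes the boundary values of solutions of the elliptic sine-Gordon equation, for data of arbitrary size on any bounded convex domain. The global relation holds if and only if the data belong to a solution with finitely many vortices of trivial monodromy. This solution is obtained from a $2\times2$ Riemann-Hilbert problem, which is solvable everywhere except at the vortices. The boundary values of smooth solutions form precisely the connected component of zero in the solution set of the global relation. There are always infinitely many other components. They are excluded when an explicit boundary integral does not exceed $32\pi$, and this constant is optimal in every such domain. We also carry out the reconstruction in a semistrip, and we show that for $\Delta u+\sinh u=0$ the global relation alone is necessary and sufficient.
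\end{abstract}

\section{Introduction}

The unified transform of Fokas \cite{fok,book} expresses the solution of a boundary value problem through both its Dirichlet and its Neumann values. These are coupled by an identity in the spectral parameter, the {\em global relation}, from which the unknown values are to be found. The method therefore rests on a converse statement: boundary values that satisfy the global relation should belong to a solution. This converse is known

(a) for {\em linear elliptic} PDEs in convex domains \cite{ash,af};

(b) for integrable nonlinear {\em evolution} PDEs such as the nonlinear Schr\"odinger equation on the half line, where a vanishing lemma is available \cite{fis}.

\smallskip
Much less is known for integrable {\em nonlinear elliptic} PDEs. The basic example,
\be
q_{xx}+q_{yy}=\sin q,\label{esg}
\ee
has been studied in the quarter plane \cite{pel}, the half plane \cite{pp,fpdn} and the semistrip \cite{fp,flp}. Fokas and Pelloni \cite{fp} treat a special, linearizable problem explicitly. For general data they report that they could not prove a vanishing lemma, and their Theorem 3.1 assumes that the spectral functions are small and have only simple zeros. To our knowledge it has remained open whether the global relation is sufficient for large data.

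We answer this question for every bounded convex domain $D$, polygonal or not, with Dirichlet values $f\in H^1$ and Neumann values $g\in L^2$. There is no assumption on the size of the data or on zeros of spectral functions.

In sections 2 and 3 we prove that the global relation holds if and only if $(f,g)$ are the boundary values of a solution with finitely many {\em vortices}. These are points around which $q$ increases by $8\pi k_j$, $k_j\in\Z\setminus\{0\}$, while the eigenfunctions stay single-valued. The solution is given by a Riemann-Hilbert (RH) problem, which fails to be solvable exactly at the vortices. Moreover,
\be
P(f,g)=16\pi\sum_jk_j^2+2\int_D(1-\cos q)\,dx\,dy,\label{poh}
\ee
where, with $z$ the position, $z'$ the unit tangent and $\nu$ the outward normal,
\be
P(f,g)=\oint_{\partial D}\Big[(z\cdot\nu)\Big(\frac{f'^2-g^2}{2}+1-\cos f\Big)-(z\cdot z')f'g\Big]ds.\label{Pdef}
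\ee

In section 4 we show that vortices occur in every domain, so the global relation by itself does {\em not} characterize the Dirichlet to Neumann map. We then supply the missing condition: the boundary values of smooth solutions are exactly those solutions of the global relation that can be joined to zero through solutions of the global relation. If the area of $D$ is at most $8\pi$, this is equivalent to the single inequality $P(f,g)\le32\pi$. In section 5 we treat the semistrip of \cite{fp}. In section 6 we prove that for $\Delta u+\sinh u=0$ no additional condition is needed.

The main step is a Wiener-Hopf factorization of the boundary eigenfunction with respect to the {\em physical} variable. The closest precedent we know is a theorem of Ishkin \cite{ish}: a Sturm-Liouville equation on a piecewise smooth convex curve is free of monodromy exactly when its potential continues meromorphically inside, with poles of a special form. Recovering a solution from holomorphic data by a factorization in the spectral variable goes back to \cite{kri,dpw}. The use of large circles to avoid zeros of spectral functions is due to Zhou \cite{zhou1}. Equation (\ref{poh}) is a Pohozaev identity \cite{poh} with contributions from the vortices.

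\section{Consequences of the existence of a solution}

\subsection{The Lax pair and the global relation}

Let $z=x+iy$, let $\sigma_j$ be the Pauli matrices, and put $G(q)=\re^{iq\sigma_1/2}$. Equation (\ref{esg}) is equivalent to the compatibility of
\be
\Psi_z=A\Psi,\qquad\Psi_{\bar z}=B\Psi,\qquad\la\in\C^*=\C\setminus\{0\},\label{lax}
\ee
where
$$
A=\frac\la4\sigma_3+\frac i2q_z\sigma_1,\qquad
B=\frac{\cos q\,\sigma_3+\sin q\,\sigma_2}{4\la}=\frac{G(q)\sigma_3G(q)^{-1}}{4\la}.
$$
This is the Lax pair of \cite{fp}, whose spectral parameter is our $-i\la$.

Except in section 5, $D$ is a bounded convex domain containing $0$. Its boundary $\Gamma$ is parametrized counterclockwise by arclength, $z=z(s)$, $0\le s\le\ell$, and a prime denotes $d/ds$. Let ${\cal X}=H^1(\Gamma;\R)\times L^2(\Gamma;\R)$.

\begin{defn}\label{cauchy}
A real function $q$, defined in $D$ near $\Gamma$, has {\em Cauchy data} $(f,g)\in{\cal X}$ if, as $r\uparrow1$,
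$$
q(rz(s))\to f(s)\ \mbox{ uniformly},\qquad 2z'(s)\,q_z(rz(s))\to f'(s)+ig(s)\ \mbox{ in }L^2(\Gamma).
$$
\end{defn}

Thus $g$ is the outward normal derivative. By the trace theorem, a function in $H^2(\R^2)$ has Cauchy data, and they depend continuously on it. The same holds for the harmonic extension of $f\in H^1(\Gamma)$, because the nontangential maximal function of its gradient is bounded in $L^2$ by $C\|f\|_{H^1}$ \cite{jk}. Subtracting a Newtonian potential, we see that every solution of (\ref{esg}) in $C(\bar D)$ with boundary values in $H^1(\Gamma)$ has Cauchy data.

The restriction of (\ref{lax}) to $\Gamma$ involves only $f$ and $g$. We define $F(s,\la)$ by $F(0,\la)=I$ and
\be
F'=UF,\qquad U=\frac{\la z'}4\sigma_3+v\sigma_1+\frac{\bar z'}{4\la}(\cos f\,\sigma_3+\sin f\,\sigma_2),\qquad v=\frac i4(f'+ig).\label{ode}
\ee
The {\em global relation} is the condition
\be
F(\ell,\la)=I,\qquad\la\in\C^*.\label{gr}
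\ee
For a polygon, the left hand side is the product of the transfer matrices of the sides.

We have $\det F=1$. For a matrix function $Z(\la)$ put
\be
Z^\sharp(\la)=\overline{Z(1/\bar\la)}\,G_0^{-1},\qquad G_0=G(f(0)).\label{sharp}
\ee
Then $Z^{\sharp\sharp}=Z$. The identities $\sigma_1U(-\la)\sigma_1=U(\la)$ and $G(f)^{-1}(UG(f)-G(f)')=\overline{U(1/\bar\la)}$ give
\be
\sigma_1F(s,-\la)\sigma_1=F(s,\la),\qquad F=G(f)F^\sharp.\label{sym}
\ee

\subsection{Solutions with vortices}

\begin{defn}
A {\em vortex solution} is a smooth solution $q:D\setminus\{z_1,\dots,z_m\}\to\R/4\pi\Z$ of (\ref{esg}), $m\ge0$, with the following properties.
\begin{itemize}
\item[(i)] Near each $z_j$, $\;q_z=-2ik_j/(z-z_j)+O(1)$ with $k_j\in\Z\setminus\{0\}$.
\item[(ii)] For every $\la\in\C^*$, the system (\ref{lax}) has trivial monodromy around each $z_j$.
\end{itemize}
We set $N=\sum_jk_j^2$. We say that $q$ has Cauchy data $(f,g)$ if a real-valued branch of $q$ near $\Gamma$ does.
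\end{defn}

Property (i) means that $q$ behaves like $4k_j\arg(z-z_j)$. If $N=0$, then $q$ is an ordinary solution in $D$.

\begin{prop}\label{nec}
The Cauchy data of a vortex solution satisfy (\ref{gr}), and they determine the vortex solution.
\end{prop}

\Proof For $r$ close to $1$, the transfer matrix of (\ref{lax}) around $r\Gamma$ is $I$. The coefficients along $r\Gamma$ converge to $U$ in $L^1$, which gives (\ref{gr}).

Let $u$ be the difference, near $\Gamma$, of two vortex solutions with the same data, extended by zero outside $D$. Green's formula on $r\Gamma$ shows that $\Delta u$ has no singular part on $\Gamma$. Hence $|\Delta u|\le|u|$ in a full neighbourhood of $\Gamma$, and $u=0$ there by Carleman's unique continuation theorem. Solutions of (\ref{esg}) are real-analytic, so the two solutions coincide.
\QED

\section{Reconstruction from the global relation}

In this section $(f,g)$ is any pair that satisfies (\ref{gr}), so that $F(\cdot,\la)\in H^1(\Gamma)$. Propositions \ref{eig} and \ref{fac} hold also for complex $f$ and $g$.

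\subsection{Bounded eigenfunctions}

\begin{prop}\label{eig}
There are matrices $C(\la)$, independent of $s$, such that
$$
\Phi(s,\la)=F(s,\la)\,C(\la)\,\re^{-\la z(s)\sigma_3/4}\to I,\qquad\la\to\infty,
$$
uniformly on $\Gamma$, and uniformly for data in a compact set.
\end{prop}

\Proof Write $U=\la z'\sigma_3/4+V$, so that $V=v\sigma_1+O(1/\la)$ in $L^1$. Let ${\rm Re}(\la z)$ attain its minimum on $\Gamma$ at $p$ and its maximum at $p^*$. By convexity it is nondecreasing along both arcs from $p$ to $p^*$.

Let $\psi$ be the vector solution of (\ref{ode}) equal to $\re^{\la p/4}(1,0)^T$ at $p$. By (\ref{gr}) it is single-valued on $\Gamma$. On either arc, $m=\re^{-\la z/4}\psi$ satisfies
\be
m_1(s)=1+\int_p^s(Vm)_1\,dt,\qquad m_2(s)=\int_p^s\re^{-\la(z(s)-z(t))/2}(Vm)_2\,dt.\label{volt}
\ee
The exponential has modulus at most one. By Gronwall's inequality, $m$ is bounded and $m_1'$ is bounded in $L^1$, uniformly for $|\la|\ge1$.

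Given $\epsilon>0$, choose a smooth function $\chi$ with $\|v-z'\chi\|_1<\epsilon$. Replacing $(Vm)_2$ by $z'\chi m_1$ changes $m_2$ by $O(\epsilon)+O(1/\la)$. After this replacement, an integration by parts bounds the integral by $C_\chi/|\la|$. Hence $m_2\to0$ uniformly, and then $m_1\to1$. For data in a compact set, finitely many functions $\chi$ suffice for each $\epsilon$.

By (\ref{sym}) we can take $\Phi=(m(s,\la),\ \sigma_1m(s,-\la))$.
\QED

The matrix $C(\la)$ need not be analytic, or even continuous. The next step eliminates it.

\subsection{Factorization along the boundary}

We use the following standard consequences of the $L^2$ boundedness of the Cauchy integral on $\Gamma$ \cite{cmm,david}. There is a splitting $L^2(\Gamma)=L^2_+\oplus L^2_-$ with bounded projections $\Pi_\pm$. Elements of $L^2_+$ are boundary values of holomorphic functions in $D$, and elements of $L^2_-$ are boundary values of holomorphic functions outside $D$ that vanish at infinity. In both cases the nontangential maximal function is in $L^2$. The projections commute with $d/dz=(z')^{-1}d/ds$. The spaces $H^1_\pm=H^1(\Gamma)\cap L^2_\pm$ are algebras of functions continuous up to $\Gamma$. We identify elements of these spaces with their holomorphic extensions.

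\begin{prop}\label{fac}
There is $R>1$ such that for $|\la|>R$ there is a unique $K(\cdot,\la)\in I+H^1_-$ with
$$
Y(\cdot,\la):=K(\cdot,\la)F(\cdot,\la)\in H^1_+.
$$
It has the following properties.
\begin{itemize}
\item[(i)] As an $H^1$-valued function, $K$ is holomorphic for $|\la|>R$ and at $\la=\infty$, where it equals $I$.
\item[(ii)] $\det K=\det Y=1$, and $\sigma_1Y(z,-\la)\sigma_1=Y(z,\la)$.
\item[(iii)] There are $w,\ {\cal A}_1,\ldots\in L^2_+$ such that
\be
{\cal A}:=Y_zY^{-1}=\frac\la4\sigma_3+\frac i2w\,\sigma_1+\frac{{\cal A}_1}\la+\cdots,\qquad z\in D.\label{calA}
\ee
\end{itemize}
The same $R$ can be used for all data in a compact set.
\end{prop}

\Proof For a matrix function $Z$, define the operator $T_Zn=\Pi_-(nZ)$ on matrices $n\in H^1_-$. Let $c$ be the norm of $\Pi_-$ on $L^2$, and put $b=\Phi-I$. Choose $R$ so that $c\|b\|_\infty\le1/4$ for $|\la|>R$. Then $\|T_bn\|_2\le\frac14\|n\|_2$. Since $\|n\|_\infty\le\epsilon\|n'\|_2+C_\epsilon\|n\|_2$ for every $\epsilon>0$, we also have
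\be
\|(T_bn)'\|_2\le\tfrac14\|n'\|_2+c\|nb'\|_2\le\tfrac12\|n'\|_2+c_b\|n\|_2.\label{neu}
\ee
Thus $T_b$ has norm at most $1/2$ for the equivalent norm $\|n'\|_2+4c_b\|n\|_2$, and $T_\Phi=1+T_b$ is invertible.

Now $F=\Phi E$, where $E=\re^{\la z\sigma_3/4}C^{-1}$ and $E^{-1}$ are entire in $z$. Hence $T_F=T_ET_\Phi$, and $T_E$ has the inverse $T_{E^{-1}}$. So $T_F$ is invertible, and
$$
n=-T_F^{-1}\Pi_-F
$$
is the unique element of $H^1_-$ with $(I+n)F\in H^1_+$. We set $K=I+n$.

The formula for $n$ does not contain $C$, and it shows that $n$ is holomorphic in $\la$. On the other hand, $(I+n)\Phi\in H^1_+$, that is, $n+T_bn=-\Pi_-b$. Hence $\|n\|_2=O(\|b\|_\infty)\to0$ as $\la\to\infty$. The Laurent coefficients of $n$ of nonnegative order therefore vanish, which proves (i).

On $\Gamma$ we have $\det K=\det Y$, so both equal $1$ by Liouville's theorem. The symmetry follows from (\ref{sym}) and uniqueness.

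Finally ${\cal A}\in L^2_+$, and on $\Gamma$ we have $z'{\cal A}=K'K^{-1}+KUK^{-1}$. Thus ${\cal A}=\la\sigma_3/4+O(1)$ as an $L^2_+$-valued holomorphic function of $\la$. By (ii) its constant term is traceless and commutes with $\sigma_1$. This proves (iii).
\QED

\subsection{The Riemann-Hilbert problem}

The function $Y$ is holomorphic in $z$ and is defined near $\la=\infty$. The function $Y^\sharp$ is antiholomorphic in $z$ and is defined near $\la=0$. Both are computed from $(f,g)$ by solving linear equations on $\Gamma$.

\begin{defn}\label{rh}
For $z\in\bar D$, the RH problem is to find a matrix $\Psi(z,\la)$, holomorphic for $\la\in\C^*$, such that
$$
M:=\Psi Y^{-1}\to I\ \mbox{ as }\la\to\infty,\qquad M^0:=\Psi(Y^\sharp)^{-1}\ \mbox{ is bounded as }\la\to0.
$$
We denote by $\Sigma$ the set of $z$ for which there is no solution.
\end{defn}

Fix $\rho>R$. The function equal to $M$ for $|\la|>\rho$, to $M^0$ for $|\la|<1/\rho$ and to $\Psi$ in between solves a regular RH problem, with jump matrices $Y$ and $Y^\sharp$ on the two circles.

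Let ${\cal H}$ be the Hardy space of matrix functions on the annulus $1/\rho<|\la|<\rho$. Let $\pi_+$ and $\pi_-$ retain the nonnegative and the negative powers in a Fourier series. The RH problem is equivalent to
$$
{\cal L}_z\Psi:=\Big(\pi_+\big[\Psi Y^{-1}\big]_{|\la|=\rho},\ \pi_-\big[\Psi(Y^\sharp)^{-1}\big]_{|\la|=1/\rho}\Big)=(I,0),\qquad\Psi\in{\cal H}.
$$

\begin{prop}\label{fred}
The operator ${\cal L}_z$ is Fredholm of index zero, and it is invertible exactly when $z\notin\Sigma$. The set $\Sigma$ is a compact subset of $D$ with empty interior. The solution $\Psi$ is continuous on $\bar D\setminus\Sigma$, has determinant $1$, and equals $F$ on $\Gamma$. Near each point of $D$ there is a real-analytic scalar function $\tau$, with zero set $\Sigma$, such that $\tau\Psi$ is real-analytic with values in ${\cal H}$.
\end{prop}

\Proof Split $\Psi$ into its nonnegative and negative powers of $\la$. Restricting the first part to the inner circle, or the second to the outer circle, is a compact operation. So ${\cal L}_z$ is a compact perturbation of the direct sum of two block Toeplitz operators with continuous symbols of determinant $1$. Such operators are Fredholm of index zero by the Gohberg-Krein theorem \cite{bs}.

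If a solution $\Psi$ exists, then $\det\Psi=1$ by Liouville's theorem. If in addition ${\cal L}_z\Psi_1=0$, then $\Psi_1\Psi^{-1}$ is bounded on $\C^*$ and vanishes at infinity, so $\Psi_1=0$. Hence ${\cal L}_z$ is invertible.

On $\Gamma$, equation (\ref{sym}) gives
\be
FY^{-1}=K^{-1},\qquad F(Y^\sharp)^{-1}=G(f)\,\overline{K(1/\bar\la)}^{\,-1},\label{bdry}
\ee
so $F$ is a solution there.

The operator ${\cal L}_z$ is norm continuous on $\bar D$ and real-analytic in $D$. Locally, the inversion of an analytic Fredholm family of index zero reduces to the inversion of an analytic finite matrix. We take $\tau$ to be the determinant of this matrix. It follows that the interior of $\Sigma$ is open and closed in $D$. Since $\Sigma$ stays away from $\Gamma$, its interior is empty.
\QED

\begin{thm}\label{main}
Let $D$ be a bounded convex domain, and let $(f,g)\in{\cal X}$ satisfy the global relation (\ref{gr}). Then $\Sigma$ is finite, and
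\be
\re^{iq(z)\sigma_1/2}=M^0(z,0)\label{rec}
\ee
defines a vortex solution with Cauchy data $(f,g)$, whose vortices are exactly the points of $\Sigma$. The number $N$ is even, and the identity (\ref{poh}) holds.
\end{thm}

\Proof {\em Step 1: the equation.} Let $z\notin\Sigma$. By uniqueness, $\sigma_1\Psi(-\la)\sigma_1=\Psi(\la)$. Hence $M^0(z,0)$ commutes with $\sigma_1$. As it has determinant $1$, it equals $G(q)$ for some $q\in\C/4\pi\Z$.

The matrix $\Psi^\sharp Y^{-1}$ tends to $\overline{G(q)}=G(\bar q)^{-1}$ at infinity, and $\Psi^\sharp(Y^\sharp)^{-1}$ tends to $I$ at zero. By uniqueness $\Psi=G(\bar q)\Psi^\sharp$. Letting $\la\to0$ gives $G(q)=G(\bar q)$, so $q$ is real.

Since $Y_{\bar z}=0$ and $Y^\sharp_z=0$, we have
$$
\Psi_z\Psi^{-1}=M_zM^{-1}+M{\cal A}M^{-1}=M^0_z(M^0)^{-1},
$$
$$
\Psi_{\bar z}\Psi^{-1}=M_{\bar z}M^{-1}=M^0_{\bar z}(M^0)^{-1}+M^0\,\overline{{\cal A}(1/\bar\la)}\,(M^0)^{-1}.
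$$
The left hand sides are holomorphic in $\C^*$. The first is $\la\sigma_3/4+O(1)$ at infinity and equals $\frac i2q_z\sigma_1$ at zero. The second vanishes at infinity and is $G(q)\sigma_3G(q)^{-1}/(4\la)+O(1)$ at zero. By Liouville's theorem $\Psi$ solves (\ref{lax}), so $q$ solves (\ref{esg}) in $D\setminus\Sigma$.

\smallskip
{\em Step 2: the boundary values and a conservation law.} By symmetry,
$$
M=I+\frac{\alpha\sigma_3+\beta\sigma_2}{\la}+O(\la^{-2}),
$$
where $\alpha$ and $\beta$ are continuous on $\bar D\setminus\Sigma$. In $M_z=AM-M{\cal A}$ we take the coefficient of $\la^0$ and the $(1,1)$ entry of the coefficient of $\la^{-1}$. In $M_{\bar z}=BM$ we take the coefficient of $\la^{-1}$. This gives
\be
q_z=w+\beta,\qquad\alpha_z=-\tfrac12(q_z^2-w^2)-({\cal A}_1)_{11},\qquad\alpha_{\bar z}=\tfrac14\cos q.\label{coef}
\ee

On $\Gamma$ we have $M'=UM-z'M{\cal A}$, and the coefficient of $\la^0$ gives $2z'(w+\beta)=f'+ig$. As $w\in L^2_+$ and $\beta$ is continuous, $q_z$ attains its boundary value as required in Definition \ref{cauchy}. By (\ref{bdry}) and continuity, $q$ has a branch near $\Gamma$ that tends uniformly to $f$.

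The functions $w$ and ${\cal A}_1$ are holomorphic in all of $D$. Hence (\ref{coef}) also shows that
\be
\omega=2q_z^2\,dz+(1-\cos q)\,d\bar z\quad\mbox{ is exact on }D\setminus\Sigma.\label{exact}
\ee

\smallskip
{\em Step 3: $\Sigma$ is finite.} We first claim that $q$ cannot be continued real-analytically to a neighbourhood of a point $z_0\in\Sigma$. Suppose that it can. Then (\ref{lax}) has an analytic solution $\Psi_1$ near $z_0$, holomorphic in $\la\in\C^*$, which agrees with $\Psi$ on an open set. The analytic functions $\tau\Psi_1$ and $\tau\Psi$ therefore coincide. So ${\cal L}_z\Psi_1=(I,0)$ on a dense set, and by continuity at $z_0$. This contradicts $z_0\in\Sigma$.

Near $z_0\in\Sigma$, Proposition \ref{fred} gives $\re^{iq/2}=\tau_1/\tau_2$, where $\tau_1,\tau_2$ are convergent power series in two real variables with complex coefficients. Such series form a unique factorization domain, so we may take $\tau_1$ and $\tau_2$ coprime. They then have no common zero near $z_0$, except possibly $z_0$ itself. But $|\tau_1|=|\tau_2|$, because $q$ is real. Hence $\tau_2\ne0$ in a punctured neighbourhood of $z_0$, and $q$ is analytic there. By the claim, $z_0$ is isolated in $\Sigma$. Being compact, $\Sigma$ is finite.

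\smallskip
{\em Step 4: the points of $\Sigma$ are vortices.} Put $\xi=z-z_0$. Since $\partial_{\bar z}q_z=\frac14\sin q$ is bounded, $q_z$ is the sum of a continuous function and a function $h$ that is holomorphic in a punctured disc. The \L ojasiewicz inequality $|\tau_2|\ge c|\xi|^m$ shows that $h$ has at most a pole.

On each ray $\xi=r\re^{i\phi}$, the function $\tau_1/\tau_2$ is meromorphic in $r$ at $r=0$ and has modulus one. It is therefore analytic at $r=0$, and $q_r=2{\rm Re}(\re^{i\phi}q_z)$ is bounded on the ray. As $\phi$ is arbitrary, the pole is at most simple and its residue is imaginary. Thus
$$
q_z=-\frac{2ik}{\xi}+\mbox{a continuous function},\qquad k\in\R.
$$
If $k=0$, then $q$ is a $C^1$ weak solution across $z_0$. It is then analytic, contrary to Step 3.

On the circle $|\xi|=\epsilon$ we have $A\,dz+B\,d\bar z=k\sigma_1\,d\xi/\xi+O(\epsilon)\,d\phi$. The monodromy is trivial because $\Psi$ is single-valued. Letting $\epsilon\to0$ gives $\re^{2\pi ik\sigma_1}=I$, so $k\in\Z$.

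\smallskip
{\em Step 5: the identity.} Since $f$ is single-valued, $\sum k_j=0$, and so $N$ is even. We have $d(z\omega)=-2i(1-\cos q)\,dx\wedge dy$. On a small circle around $z_j$, (\ref{exact}) gives
$$
\oint z\omega=\oint(z-z_j)\omega\longrightarrow2(-2ik_j)^2\,2\pi i=-16\pi ik_j^2.
$$
We apply Stokes' theorem in $rD$ with small discs removed, and let $r\uparrow1$:
$$
\oint_\Gamma z\bar z'\Big[\frac{(f'+ig)^2}2+1-\cos f\Big]ds=-i\Big(16\pi N+2\int_D(1-\cos q)\,dx\,dy\Big).
$$
Since $z\bar z'=z\cdot z'-i\,z\cdot\nu$, the imaginary part of this equation is (\ref{poh}).
\QED

\section{The Dirichlet to Neumann map}

Let ${\cal G}\subset{\cal X}$ be the set of solutions of the global relation. Let ${\cal C}\subset{\cal X}$ be the set of Cauchy data of smooth solutions of (\ref{esg}) in $D$. By Proposition \ref{nec} and Theorem \ref{main}, $N$ is a well defined function on ${\cal G}$, and ${\cal C}=\{N=0\}$.

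\subsection{A chain of vortices}

The following solution is Hirota's two-soliton solution \cite{hir} with complex conjugate wave vectors. Singular solutions of this kind are familiar in the physics literature \cite{lei,bk}. What we need is the triviality of the monodromy.

\begin{prop}\label{chain}
Let $a,b>0$ satisfy $a^2-b^2=1$, and put
$$
T=T_1+iT_2=b\sinh ax+ia\sin by,\qquad q=4\arg T.
$$
Then $q$ solves (\ref{esg}) away from the points $i\pi j/b$, $j\in\Z$. These are vortices with $k_j=(-1)^j$ and trivial monodromy.
\end{prop}

\Proof We have $T_z=\frac12ab(\cosh ax+\cos by)$ and $T_{\bar z}=\frac12ab(\cosh ax-\cos by)$, which are both real. Moreover,
$$
4T_zT_{\bar z}=a^2T_1^2+b^2T_2^2,\qquad4T_{zz}=4T_{\bar z\bar z}=a^2T_1+ib^2T_2,\qquad4T_{z\bar z}=a^2T_1-ib^2T_2.
$$
Put $\alpha=-2\partial_z\log|T|^2$. Substituting these formulae and $\re^{iq/2}=T/\bar T$, we find
$$
q_{z\bar z}=\tfrac14\sin q,\qquad\alpha_{\bar z}=\tfrac14(\cos q-1),\qquad\alpha_z=-\tfrac12q_z^2,
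$$
$$
2q_{zz}=\alpha q_z-\sin\tfrac q2,\qquad q_{\bar z}=\alpha\sin\tfrac q2-q_z\cos\tfrac q2.
$$
Comparing powers of $\la$ shows that these five identities are exactly the conditions for
\be
\Psi=\big[\la^2+\la(\alpha\sigma_3+q_z\sigma_2)+G(q)\big]\re^{\theta\sigma_3},\qquad\theta=\frac14\Big(\la z+\frac{\bar z}\la\Big),\label{expl}
\ee
to solve (\ref{lax}). This matrix is single-valued. Its determinant is independent of $z$ and is a monic polynomial in $\la$. So the monodromy is trivial for all but finitely many $\la$, and hence for all $\la$. Finally, $T=ab\,[x+i(-1)^j(y-\pi j/b)]+\cdots$ near $i\pi j/b$, which gives $k_j$.
\QED

\subsection{Characterization of the Cauchy data}

\begin{thm}\label{char}
Let $D$ be a bounded convex domain, of area $|D|$.
\begin{itemize}
\item[(i)] The function $N$ is locally constant on ${\cal G}$, and ${\cal C}$ is the connected component of ${\cal G}$ that contains $0$. This component is path connected.
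\item[(ii)] If $(f,g)\in{\cal G}$ and $P(f,g)\le32\pi$, then $(f,g)\in{\cal C}$. If $|D|\le8\pi$, then
$$
{\cal C}=\{(f,g)\in{\cal G}:\ P(f,g)\le32\pi\}.
$$
\item[(iii)] The function $N$ takes every value $0,2,4,\ldots$ on ${\cal G}$, and the infimum of $P$ over ${\cal G}\setminus{\cal C}$ is $32\pi$.
\end{itemize}
\end{thm}

\Proof (i) Let $(f_n,g_n)\to(f,g)$ in ${\cal G}$. One radius $R$ serves for the whole sequence. On $|\la|=\rho$ we have $F_n\to F$ in $H^1(\Gamma)$, hence $Y_n\to Y$ uniformly, and hence the operators ${\cal L}_z$ converge in norm. Therefore $\cos q_n\to\cos q$ at each point outside $\Sigma$. By dominated convergence, the integral in (\ref{poh}) converges. Since $P$ is continuous on ${\cal X}$, the integer $N$ converges as well. Thus $N$ is locally constant, and ${\cal C}$ is open and closed in ${\cal G}$.

To connect a point of ${\cal C}$ to $0$, we use a right inverse of the Laplacian of the kind introduced by H\"ahner \cite{hah}. Let $\bar D\subset Q=(-\pi d,\pi d)^2$, and put $t=2d$. Given $u\in L^2(D)$, extend $\re^{-tx}u$ by zero and expand it in the orthogonal basis
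$$
\re^{i(\mu x+\mu'y)},\qquad\mu\in(\Z+\tfrac12)/d,\quad\mu'\in\Z/d,
$$
of $L^2(Q)$. Divide each coefficient by $(t+i\mu)^2-\mu'^2$, multiply the resulting sum by $\re^{tx}$, and call the result ${\cal R}u$. The divisors have modulus at least $2t|\mu|\ge2$, and they grow quadratically. Hence ${\cal R}$ maps real functions to real functions, it is bounded from $L^2(D)$ to $H^2(Q)$, and
$$
\Delta{\cal R}u=u\ \mbox{ in }D,\qquad\|\re^{-tx}{\cal R}u\|_{L^2(D)}\le\tfrac12\|\re^{-tx}u\|_{L^2(D)}.
$$

If $q$ is a solution with Cauchy data, then $h=q-{\cal R}\sin q$ is harmonic and has Cauchy data. For $0\le r\le1$, the contraction principle in the weighted norm gives a unique solution of
$$
q_r=rh+{\cal R}\sin q_r,
$$
which depends continuously on $r$. Each $q_r$ solves (\ref{esg}), and $q_0=0$, $q_1=q$. The term ${\cal R}\sin q_r$ is continuous in $r$ with values in $H^2(Q)$. So the Cauchy data of $q_r$ form a continuous path in ${\cal C}$.

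\smallskip
(ii) If $N\ne0$, then $N\ge2$ and the integral in (\ref{poh}) is positive, so $P>32\pi$. If $N=0$, then $P\le4|D|$.

\smallskip
(iii) A rigid motion of the plane preserves (\ref{lax}), up to a rotation of $\la$. Choose a chord of $D$, of length $c$, and an integer $n\ge1$. Place the chain of Proposition \ref{chain} along this chord, with spacing $\pi/b=c/(2n)$, so that exactly $2n$ vortices lie in $D$ and none on $\Gamma$. Their charges add up to zero, so $q$ has a real-valued branch near $\Gamma$. Its Cauchy data belong to ${\cal G}$, and $N=2n$.

Now take $n=1$, and chords with $c\to0$. Such chords exist near a point of $\Gamma$ at maximal distance from the origin. Then $b\to\infty$. In the coordinates of the chain,
$$
1-\cos q=\frac{8T_1^2T_2^2}{|T|^4}\le\min\Big(2,\ \frac{8a^2}{b^2\sinh^2ax}\Big).
$$
The integral in (\ref{poh}) is therefore $O(1/b)$, and $P\to32\pi$.
\QED

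\begin{cor}
Let $f\in H^1(\Gamma;\R)$, and consider the Dirichlet problem for (\ref{esg}) with $q=f$ on $\Gamma$.
\begin{itemize}
\item[(i)] Suppose that
$$
\oint_\Gamma\Big[\frac{|z|^2f'^2}{2\,z\cdot\nu}+(z\cdot\nu)(1-\cos f)\Big]ds\le32\pi.
$$
Then the solutions $g$ of the global relation are exactly the Neumann values of the solutions of the Dirichlet problem.
\item[(ii)] Suppose that the first Dirichlet eigenvalue of $-\Delta$ in $D$ exceeds $1$. Then, for $f$ of any size, there is exactly one continuous path $g_r\in L^2(\Gamma;\R)$, $0\le r\le1$, such that $g_0=0$ and $(rf,g_r)$ satisfies the global relation. The Dirichlet problem has a unique solution. Its Neumann value is $g_1$, and it is given by (\ref{rec}), the RH problem for $(f,g_1)$ being solvable at every point of $\bar D$.
\end{itemize}
\end{cor}

\Proof The integral in (i) is the maximum of $P(f,g)$ over $g$, so Theorem \ref{char}(ii) applies.

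For (ii), let $h$ be the harmonic extension of $f$, and let $\Delta_D$ be the Dirichlet Laplacian. The equation $q=rh+\Delta_D^{-1}\sin q$ is a contraction in $L^2(D)$. On a convex domain, $\Delta_D^{-1}$ maps $L^2(D)$ to $H^2(D)$ \cite{gri}. So the solution is unique, and its Neumann value is continuous in $r$. This gives one path. Any other path stays in ${\cal C}$ by Theorem \ref{char}(i), and therefore coincides with the first.
\QED

\begin{rem}
{\em The function $f$ constructed in the proof of Theorem \ref{char}(iii) is also the boundary value of a smooth solution, obtained by minimizing the energy. For this $f$ the global relation has at least two solutions $g$, even when the Dirichlet problem is uniquely solvable.}
\end{rem}

\section{The semistrip}

In this section $D=\{x>0,\ 0<y<L\}$. We assume that $(f,g)\in{\cal X}$ and $f,f',g\in L^1(\Gamma)$. In Definition \ref{cauchy} we dilate about an interior point and require convergence on bounded arcs. The parameter $s$ runs over $\R$, with $z(0)=0$.

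With $\theta$ as in (\ref{expl}), the matrix $U-\theta'\sigma_3$ is integrable on $\Gamma$. Hence for ${\rm Re}\,\la\le0$, $\la\neq0$, equation (\ref{ode}) has on each unbounded side a unique vector solution with $\re^{-\theta}\psi\to(1,0)^T$ as $x\to\infty$. The global relations of \cite{fp} are equivalent to the following statement:
\be
\mbox{these two solutions are restrictions of a single solution on }\Gamma.\label{grs}
\ee

\begin{thm}\label{strip}
Suppose that (\ref{grs}) holds. Then $(f,g)$ are the Cauchy data of a unique vortex solution in the semistrip, and it tends to zero uniformly as $x\to\infty$. It is given by (\ref{rec}), with $Y$ as constructed below, and the RH problem is solvable exactly away from the finitely many vortices.

If also $xf'g\in L^1(\Gamma)$, then (\ref{poh}) holds. In particular, there are no vortices if $P(f,g)\le32\pi$.
\end{thm}

\Proof {\em Step 1: eigenfunctions.} Put $\kappa=\la+1/\la$ and $\hat F=\re^{iy\sigma_3/(2\la)}F$. Since $\theta=\kappa z/4-iy/(2\la)$, we have
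$$
\hat F'=\Big(\frac{\kappa z'}4\sigma_3+\hat V\Big)\hat F,\qquad\hat V=v\sigma_1+O(1/\la)\ \mbox{ in }L^1\cap L^2.
$$
We repeat the proof of Proposition \ref{eig} with $\kappa$ in place of $\la$. If ${\rm Re}\,\kappa\ge0$, we take for $p$ the corner at which ${\rm Re}(\kappa z)$ is smaller. If ${\rm Re}\,\kappa\le0$, we take $p=\infty$, and (\ref{grs}) guarantees that the two arcs give the same solution.

In each closed quadrant of the $\la$ plane this yields a matrix $\Phi=\hat FC\re^{-\kappa z\sigma_3/4}$, which tends uniformly to $I$ as $\la\to\infty$. For fixed $s$ it is continuous in $\la$, and holomorphic in the open quadrant.

In an open quadrant, (\ref{volt}) shows that the off-diagonal entries of $\Phi$ tend to $0$ as $x\to\infty$. One diagonal entry tends to $1$, and $\det\Phi$ is constant on $\Gamma$. So $\Phi$ has the same diagonal limit $\Phi_\infty(\la)$ along both sides.

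On a ray common to two quadrants, the two versions of $\Phi$ differ by a right factor $J$ whose entries are constant multiples of $1$ and $\re^{\pm\kappa z/2}$. The matrices $J^{\pm1}$ are bounded on $\Gamma$, and therefore in $D$.

\smallskip
{\em Step 2: factorization.} The splitting $L^2=L^2_+\oplus L^2_-$ holds for the present $\Gamma$ as well \cite{david}, and elements of $H^1_\pm$ are bounded holomorphic functions. Fix $X\ge0$, and put $\zeta=X-i$ and $\eta=(z-\zeta)^{-1}\in H^1_+$. For $|\la|>R$ we solve
\be
T_\Phi n=-\Pi_-(\eta\Phi),\qquad n\in H^1_-.\label{stripeq}
\ee
This equation says that $(\eta I+n)\Phi\in H^1_+$. The estimate (\ref{neu}) remains valid, because
$$
\Phi'=\frac{\kappa z'}4[\sigma_3,\Phi]+\hat V\Phi\in L^\infty+L^2.
$$
So there is a unique solution, also in $L^2_-$. Its $H^1$ norm is locally bounded in $\la$, uniformly in $X$, and $\|n\|_2\to0$ as $\la\to\infty$.

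The factor $J$ does not change $n$. By the Neumann series, $n$ is continuous in $\la$ with values in $L^2$, and holomorphic off the axes. By Morera's theorem and the local $H^1$ bound, $n$ is holomorphic with values in $H^1$, for $|\la|>R$ and at infinity.

Put $\hat K=I+(z-\zeta)n$. Then
$$
Y=\hat K\hat F=(z-\zeta)\,\big[(\eta I+n)\Phi\big]\,\re^{\kappa z\sigma_3/4}C^{-1}
$$
extends holomorphically to $D$. The functions $\det\hat K$ and $\det Y$ together form an entire function of at most quadratic growth. It is constant, because $\eta^2\det\hat K=\det(\eta I+n)\in L^1(\Gamma)$, and it equals $1$ at $\zeta$.

Thus $Y=KF$ with $K=\hat K\re^{iy\sigma_3/(2\la)}$, and properties (i)--(iii) of Proposition \ref{fac} hold locally on $\Gamma$. For (iii) we use Privalov's theorem: a Laurent coefficient of ${\cal A}$ whose nontangential limits vanish on $\Gamma$ is identically zero.

By uniqueness, replacing $\zeta$ by another point $\zeta_1$ multiplies $Y$ on the left by $\hat K(\zeta_1,\la)^{-1}$. This factor is holomorphic for $|\la|>R$ and equals $I$ at infinity. So neither $\Psi$ nor $q$ depends on $X$.

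\smallskip
{\em Step 3: behaviour at infinity.} Let $\la$ lie off the axes. The right hand side of (\ref{stripeq}) equals $-\Pi_-(\eta(\Phi-\Phi_\infty))$. By Step 1 and the formula for $\Phi'$, we have $\eta(\Phi-\Phi_\infty)\to0$ in $H^1$ as $X\to\infty$. Hence $n\to0$, and $(\eta I+n)\Phi-\eta\Phi_\infty\to0$ in $H^1_+$. Writing $F_X$ for the value of $F$ at $z=X$, we obtain
$$
Y(X+iy,\la)F_X^{-1}\to\re^{i\kappa y\sigma_3/4},\qquad\mbox{uniformly for }0\le y\le L.
$$
The left hand side is holomorphic and locally bounded in $\la$. By Vitali's theorem, the convergence is uniform on $|\la|=\rho$. By (\ref{sym}), and since $f\to0$, we also have $Y^\sharp F_X^{-1}\to\re^{-i\kappa y\sigma_3/4}$ on $|\la|=1/\rho$.

The limiting RH problem has the solution $\re^{iy(\la-1/\la)\sigma_3/4}$, for which $q=0$. Therefore the problem for $\Psi F_X^{-1}$ is solvable for all large $X$, and $q\to0$ uniformly.

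It follows that $\Sigma$ is a compact subset of $D$. Proposition \ref{fred}, Steps 1--4 of the proof of Theorem \ref{main} and the uniqueness argument of Proposition \ref{nec} now apply without change. Also $\sum k_j=0$, so $N$ is even.

\smallskip
{\em Step 4: the identity.} Multiply (\ref{esg}) by $q$ and by the square of a cutoff in $x$, and integrate by parts. Since $q\to0$ and $fg\in L^1$, the integral of $|\nabla q|^2$ over $X<x<X+1$ tends to $0$. So there are vertical chords $\gamma_n$, at $x=X_n\to\infty$, with $\int_{\gamma_n}|\omega|\to0$.

By (\ref{exact}) it follows that $\int_\Gamma\omega=0$, and that $\int_{\gamma_n}\omega$ equals the integral of $\omega$ over the part of $\Gamma$ beyond $X_n$. On that part $|{\rm Im}\,\omega|=|f'g|\,ds$. Hence $X_n{\rm Im}\int_{\gamma_n}\omega\to0$, and so ${\rm Im}\int_{\gamma_n}z\omega\to0$. Step 5 of the proof of Theorem \ref{main}, applied to the rectangles $x<X_n$, gives (\ref{poh}).
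\QED

\begin{rem}
{\em Place the chain of Proposition \ref{chain} on the line $x=1$, with $b=2\pi/L$ and with vortices at $y=L/4$ and $y=3L/4$. Its Cauchy data are smooth on each side and decay exponentially. They satisfy (\ref{grs}), because the bracket in (\ref{expl}) tends to $\la^2-2a\la\sigma_3+1$ uniformly as $x\to\infty$, and $\la^2-2a\la+1\neq0$ for ${\rm Re}\,\la\le0$. By uniqueness, no smooth solution has these data. Thus the global relations and the decay assumptions of \cite{fp} do not imply existence, and no vanishing lemma that yields a smooth solution can follow from them alone.}
\end{rem}

\section{The sinh-Gordon equation}

The substitution $q=\pi+iu$ turns (\ref{esg}) into
\be
u_{xx}+u_{yy}+\sinh u=0,\label{sinh}
\ee
which is the Gauss equation of surfaces of constant mean curvature. For this real form there is a vanishing lemma, of the standard type \cite{zhou2}.

\begin{thm}
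Let $D$ be a bounded convex domain. A pair $(\varphi,\gamma)\in{\cal X}$ is the Cauchy data of a smooth solution of (\ref{sinh}) in $D$ if and only if $(f,g)=(\pi+i\varphi,\,i\gamma)$ satisfies the global relation (\ref{gr}). In that case the RH problem, with (\ref{sharp}) replaced by
$$
Z^\sharp(\la)=\sigma_3\overline{Z(1/\bar\la)}\,\sigma_3G_0^{-1},
$$
is solvable at every point of $\bar D$, and (\ref{rec}) gives $q=\pi+iu$.
\end{thm}

\Proof Necessity follows as in Proposition \ref{nec}. For the converse, note that replacing $(f,g)$ by $(\bar f,\bar g)=(2\pi-f,-g)$ conjugates $U$ by $\sigma_3$. So (\ref{sym}) holds with the new definition of $\sharp$, and Propositions \ref{eig}--\ref{fred} apply. Now $Z^{\sharp\sharp}=-Z$.

Let $*$ denote the Hermitian conjugate, and let $H=\re^{-\varphi(0)\sigma_1/2}$, which is positive definite. Then $G_0=i\sigma_1H$. Since $\det Y=1$, we have $\bar Y=\sigma_2(Y^*)^{-1}\sigma_2$, and therefore
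$$
Y^\sharp(\la)^{-1}=iH\,Y(1/\bar\la)^*\sigma_1.
$$
Suppose that ${\cal L}_z\Psi=0$. Then $M=O(1/\la)$ at infinity and $M^0$ is bounded at zero. Hence
$$
\Psi(\la)H\,\Psi(1/\bar\la)^*=-iM^0(\la)\,\sigma_1M(1/\bar\la)^*=O(\la),\qquad\la\to0.
$$
The left hand side is thus entire and vanishes at $0$, so its mean over the unit circle is zero. It is nonnegative on that circle, so $\Psi=0$. Therefore $\Sigma$ is empty.

In Step 1 of the proof of Theorem \ref{main}, the symmetry argument now gives $G(q+\bar q)=-I$. By continuity from $\Gamma$, ${\rm Re}\,q=\pi$. The rest of Steps 1 and 2 is unchanged, and shows that $u$ solves (\ref{sinh}) with Cauchy data $(\varphi,\gamma)$.
\QED

\section{Conclusions}

In a bounded convex domain, the global relation for the elliptic sine-Gordon equation is equivalent to the existence of a solution with finitely many vortices, and these are the only points at which the RH problem breaks down. The vortices are counted by a locally constant integer. Consequently the global relation, restricted to its component through zero, characterizes the Cauchy data of smooth solutions, whatever their size. In the semistrip, the unspecified smallness assumption of \cite{fp} can be replaced by the explicit inequality $P\le32\pi$, but it cannot simply be omitted.

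For general Dirichlet values the global relation remains a nonlinear equation for $g$, and we do not claim a closed formula for its solution. Dirichlet values with jumps, such as those of the linearizable problem in \cite{fp}, lie outside our class. Convexity enters in an essential way in Proposition \ref{eig}, and we do not know whether Theorem \ref{main} holds for every Lipschitz Jordan domain.

\begin{thebibliography}{99}

\bibitem{ash} A.C.L. Ashton, On the rigorous foundations of the Fokas method for linear elliptic partial differential equations, {\em Proc. R. Soc. A} 468 (2012), 1325--1331.

\bibitem{af} A.C.L. Ashton and A.S. Fokas, Elliptic boundary value problems in convex polygons with low regularity boundary data via the unified method, arXiv:1301.1490.

\bibitem{bk} A.B. Borisov and V.V. Kiseliev, Inverse problem for an elliptic sine-Gordon equation with an asymptotic behaviour of the cnoidal-wave type, {\em Inverse Problems} 5 (1989), 959--982.

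\bibitem{bs} A. B\"ottcher and B. Silbermann, {\em Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.

\bibitem{cmm} R.R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, {\em Ann. of Math.} 116 (1982), 361--387.

\bibitem{david} G. David, Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe, {\em Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 157--189.

\bibitem{dpw} J. Dorfmeister, F. Pedit and H. Wu, Weierstrass type representation of harmonic maps into symmetric spaces, {\em Comm. Anal. Geom.} 6 (1998), 633--668.

\bibitem{fok} A.S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, {\em Proc. R. Soc. A} 453 (1997), 1411--1443.

\bibitem{book} A.S. Fokas, {\em A Unified Approach to Boundary Value Problems}, SIAM, 2008.

\bibitem{fis} A.S. Fokas, A.R. Its and L.-Y. Sung, The nonlinear Schr\"odinger equation on the half-line, {\em Nonlinearity} 18 (2005), 1771--1822.

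\bibitem{flp} A.S. Fokas, J. Lenells and B. Pelloni, Boundary value problems for the elliptic sine-Gordon equation in a semi-strip, {\em J. Nonlinear Sci.} 23 (2013), 241--282.

\bibitem{fp} A.S. Fokas and B. Pelloni, Boundary value problems for the elliptic sine-Gordon equation in a semi-strip, arXiv:0912.1758 (2009).

\bibitem{fpdn} A.S. Fokas and B. Pelloni, The Dirichlet-to-Neumann map for the elliptic sine-Gordon equation, {\em Nonlinearity} 25 (2012), 1011--1031.

\bibitem{gri} P. Grisvard, {\em Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{hah} P. H\"ahner, A periodic Faddeev-type solution operator, {\em J. Differential Equations} 128 (1996), 300--308.

\bibitem{hir} R. Hirota, Exact solution of the sine-Gordon equation for multiple collisions of solitons, {\em J. Phys. Soc. Japan} 33 (1972), 1459--1463.

\bibitem{ish} Kh.K. Ishkin, On a trivial monodromy criterion for the Sturm-Liouville equation, {\em Math. Notes} 94 (2013), 508--523.

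\bibitem{jk} D.S. Jerison and C.E. Kenig, The Neumann problem on Lipschitz domains, {\em Bull. Amer. Math. Soc.} 4 (1981), 203--207.

\bibitem{kri} I.M. Krichever, An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation, {\em Soviet Math. Dokl.} 22 (1980), 79--84.

\bibitem{lei} G. Leibbrandt, Exact solutions of the elliptic sine equation in two space dimensions with application to the Josephson effect, {\em Phys. Rev. B} 15 (1977), 3353--3361.

\bibitem{pel} B. Pelloni, Spectral analysis of the elliptic sine-Gordon equation in the quarter plane, {\em Theoret. and Math. Phys.} 160 (2009), 1031--1041.

\bibitem{pp} B. Pelloni and D.A. Pinotsis, The elliptic sine-Gordon equation in a half plane, {\em Nonlinearity} 23 (2010), 77--88.

\bibitem{poh} S.I. Pohozaev, Eigenfunctions of the equation $\Delta u+\la f(u)=0$, {\em Soviet Math. Dokl.} 6 (1965), 1408--1411.

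\bibitem{zhou1} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, {\em Comm. Pure Appl. Math.} 42 (1989), 895--938.

\bibitem{zhou2} X. Zhou, The Riemann-Hilbert problem and inverse scattering, {\em SIAM J. Math. Anal.} 20 (1989), 966--986.

\end{thebibliography}

\end{document}
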